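\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\stab}{{\rm stab}}
\newcommand{\rk}{{\rm rk}}

\begin{document}

\title[Separating depth and unions of basic sets]{Separating depth and unions of basic sets in a space of orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the separating depth of a constructible set in a space of orderings never exceeds the stability index $s$ of the space. This answers a question posed by Marshall in 2002. It follows that, for $s\ge 1$, every constructible set is a union of $2^{s-1}$ basic sets, where the classical bound is doubly exponential. On a $d$-dimensional algebraic set over any real closed field, $d\ge 1$, membership in a semialgebraic set can be decided by $d+1$ polynomial sign tests, and every open semialgebraic set is a union of $2^d-1$ basic open sets. In affine $d$-space more than $2^{d-2}$ may be needed, so Br\"ocker's $t$-invariant of affine space is determined up to a factor of four.
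\end{abstract}

\maketitle

\section{Introduction and notation}

Spaces of orderings were introduced by Marshall to axiomatize the reduced theory of quadratic forms. Through the work of Br\"ocker they became a main tool for bounding the complexity of semialgebraic sets in terms of the dimension alone. Our references for the abstract theory and for its geometric applications are \cite{M96} and \cite{ABR}.

Throughout, $(X,G)$ is a space of orderings in the sense of \cite{M96}. Thus $G$ is a group of functions $X\to\{\pm1\}$ containing $-1$, and the points of $X$ are also regarded as characters of $G$. For $a_1,\dots,a_k\in G$ we write
$$H(a_1,\dots,a_k)=\{\sigma\in X: a_1(\sigma)=\dots=a_k(\sigma)=1\}.$$
Such sets are called \emph{basic}, and finite unions of them are called \emph{constructible}. The constructible sets are the clopen sets of a compact topology on $X$. A nonempty intersection $Y$ of sets $H(a)$ is a \emph{subspace}, and $(Y,G|_Y)$ is then again a space of orderings.

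All fans in this paper are finite, so a \emph{fan} is a nonempty finite set $V\subseteq X$ with $\sigma_1\sigma_2\sigma_3\in V$ for all $\sigma_1,\sigma_2,\sigma_3\in V$. Sets with one or two elements are fans. The \emph{stability index} $\stab(X,G)$ is the supremum of $\log_2|V|$ over all fans $V$.

A \emph{form} is a tuple $\phi=(a_1,\dots,a_n)$ of elements of $G$, and its \emph{signature} is the function $a_1+\dots+a_n$ on $X$. We write $\phi\cong\psi$ when dimensions and signatures agree. The symbols $\oplus$, $\otimes$, $a\phi$ and $k\times\phi$ have their usual meaning. The \emph{value set} $D(\phi)$ consists of the $a\in G$ with $\phi\cong(a)\oplus\psi$ for some $\psi$. A form $\phi$ is \emph{isotropic} if $\phi\cong(1,-1)\oplus\psi$ for some $\psi$. In that case $D(\phi)=G$, because $(1,-1)\cong(a,-a)$ for every $a$.

We are concerned with the number of sign tests needed to recognize a constructible set $C\subseteq X$, when each test may depend on the outcome of the earlier ones. The sets $\emptyset$ and $X$ have \emph{separating depth} $0$. For $k\ge1$, the set $C$ has separating depth at most $k$ if there is $a\in G$ such that $C\cap H(a)$ and $C\cap H(-a)$ have separating depth at most $k-1$ in $H(a)$ and $H(-a)$, respectively. (An empty $H(\pm a)$ imposes no condition.) The last of the four questions in Marshall's paper \cite{M02} asks whether the separating depth is always bounded by the stability index.

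For finite spaces a positive answer follows easily from their classification. It would follow in general from the local-global principle for positive primitive formulas, which is the first question of \cite{M02}. However, G\l adki and Marshall \cite{GM07,GM08} showed that this principle fails, even for the field $\mathbb R(x,y)$.

To our knowledge, the best general estimates so far come from \emph{separating families}, that is, finite subsets of $G$ whose signs determine membership in $C$. If $s=\stab(X,G)\ge1$ is finite, there is always such a family with at most
$$p(s)=4^{s-1}-2^{s-1}+1$$
elements; see \cite{M93,M96}. This bounds the depth by $p(s)$. The companion bound for the number of basic sets needed to write $C$ as a union goes back to Br\"ocker \cite{Br84,Br91}; see also \cite{ABR}. For $s\ge3$ it is the binomial coefficient $\binom{p(s)}{(p(s)+1)/2}$, which is doubly exponential in $s$.

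These numbers have a geometric meaning. Let $M$ be a real algebraic set of dimension $d\ge1$. By the theorem of Br\"ocker and Scheiderer \cite{Br91,Sch}, every basic open subset of $M$ can be defined by $d$ strict inequalities, and this is optimal. Much less was known about the \emph{$t$-invariant} $t(M)$, the least $t$ such that every open semialgebraic subset of $M$ is a union of $t$ basic open sets. The estimates above give $t(M)\le1719$ for $d=3$, and a bound of about $1.5\cdot10^{16}$ for $d=4$.

We answer Marshall's question affirmatively for all spaces of orderings (Theorem \ref{main}). As a consequence $t(M)\le2^d-1$, so the two numbers just quoted become $7$ and $15$. For affine space over a real closed field $R$ we obtain
$$2^{d-2}<t(R^d)<2^d\qquad(d\ge2).$$

Our method has points in common with the study of quotients by G\l adki and Marshall \cite{GM14}. They consider a subgroup $G_0\subseteq G$ containing $-1$, mostly of finite index, and ask when the \emph{quotient structure} $(X|_{G_0},G_0)$ is a space of orderings. They test functions on four-element fans by means of the representation theorem, and they restrict to $G_0$ the character $\delta$ by which a connected component can be translated \cite[Theorems 2.2, 2.4 and 2.8]{GM14}. Similar devices appear here for a \emph{finite} subgroup $G_0$ over which $C$ is defined. The quotient structure need not be a space of orderings, and we retain only the images of the fans of $X$ in it. On a finite connected space, the restriction of $\delta$ preserves every image of maximal size. We use this to write down a finite system of forms which has a common value on every finite subspace, and whose common values cut all the fans with maximal image in half. For systems of this particular shape a local-global principle does hold: it is Marshall's extended isotropy theorem \cite{M84}.

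In Section 2 we define the rank of a finite quotient structure and introduce the forms. Section 3 treats finite spaces, and Section 4 contains the main theorem. In Section 5 we pass to semialgebraic sets, and in Section 6 we give an example that provides the lower bounds. The extended isotropy theorem is recalled in the Appendix.

\section{Finite quotient structures}\label{structures}

Fix a tuple $h=(h_1,\dots,h_m)$ of elements of $G$, and let $G_0$ be the group generated by $-1,h_1,\dots,h_m$. We identify $X|_{G_0}$ with the image of the map
$$\pi:X\to E:=\{\pm1\}^m,\qquad \pi(\sigma)=(h_1(\sigma),\dots,h_m(\sigma)).$$
A subset of $X$ is \emph{defined over $h$} if it is a union of fibres of $\pi$. Every constructible set is defined over some tuple.

An \emph{$r$-flat} is a coset of a subgroup of $E$ of order $2^r$. A fan $V$ is a coset of a finite group of characters. Hence $\pi(V)$ is a flat, and all fibres of $V\to\pi(V)$ have the same size. The \emph{rank} $\rk_X(h)$ is the largest $r$ such that $\pi(V)$ is an $r$-flat for some fan $V\subseteq X$. Clearly
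$$\rk_X(h)\le\min\{m,\stab(X,G)\}.$$
For a subspace $Y$ we write $\rk_Y(h)$ for the rank of $h|_Y$. The fans of $Y$ are the fans of $X$ contained in $Y$, so $\rk_Y(h)\le\rk_X(h)$.

\begin{example}
The rank is not determined by the quotient structure alone. Let $X$ have four points, let $G=\{\pm1\}^X$, and choose $h=(h_1,h_2)$ so that $\pi$ is bijective. Then $(X|_{G_0},G_0)$ is a four-element fan. But $X$ contains no four-element fan, and $\rk_X(h)=1$.
\end{example}

\begin{lemma}\label{rankone}
Let $C$ be defined over $h$. If $\rk_X(h)=0$, then $C$ is $\emptyset$ or $X$. If $\rk_X(h)=1$, then $C=H(a)$ for some $a\in G$.
\end{lemma}

\begin{proof}
In rank $0$ the map $\pi$ is constant, since any two points form a fan. Suppose the rank is $1$, and let $f:X\to\{\pm1\}$ be the continuous function which equals $1$ exactly on $C$. On a four-element fan $V$ the fibres of $\pi$ have two or four points, so $\prod_{\sigma\in V}f(\sigma)=1$. By the representation theorem (\cite[Theorem 7.2]{M80}, \cite[Section 3.2]{M96}), a continuous function $X\to\{\pm1\}$ with this property belongs to $G$.
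\end{proof}

To lower a rank $r\ge2$ we need an element of $G$ which is nonconstant on every fan whose image is an $r$-flat. We now define forms whose common values have this property.

For $b_1,\dots,b_r\in G$ and $I\subseteq\{1,\dots,r\}$ put $b_I=\prod_{i\in I}b_i$, and let
$$\theta(b_1,\dots,b_r)=(-1)\oplus\bigoplus_{I\ne\emptyset}(b_I).$$
This is the Pfister form $(1,b_1)\otimes\dots\otimes(1,b_r)$ with the sign of its first entry reversed.

For $w\in E$, $w\ne1$, let $\ell(w)$ be the least index $i$ with $w_i=-1$. Let $2\le r\le m$, and let $L$ be an $r$-flat, say a coset of the subgroup $W$. Taking a basis of $W$ in echelon form, we see that the set
$$J(L)=\{\ell(w):w\in W,\ w\ne1\}$$
has exactly $r$ elements $j_1<\dots<j_r$. Moreover, the projection $L\to\{\pm1\}^r$ to these coordinates is bijective.

The flat $L$ is defined by $m-r$ equations, each saying that a product of coordinates, taken with a sign, equals $1$. Fix such equations once and for all. Let $c_1,\dots,c_{m-r}$ be the corresponding signed products of the $h_i$, and put
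$$\rho_L=(1,c_1)\otimes\dots\otimes(1,c_{m-r}),$$
with $\rho_L=(1)$ if $m=r$. One entry of $\rho_L$ is $1$. On $\pi^{-1}(L)$ all its entries equal $1$, and outside $\pi^{-1}(L)$ its signature is $0$. Finally, put
\begin{equation}\label{forms}
\phi_L=\theta(h_{j_1},\dots,h_{j_r})\otimes\rho_L,\qquad \psi_L=h_{j_1}h_{j_2}\,\phi_L .
\end{equation}
The entries of these forms are signed monomials in $h_1,\dots,h_m$ which depend only on $L$. In particular, the construction commutes with restriction to subspaces.

\begin{lemma}\label{detect}
(i) For every $j\in J(L)$ we have $h_j\in D(\phi_L)\cap D(\psi_L)$.

(ii) If $a\in D(\phi_L)\cap D(\psi_L)$, then $a$ is nonconstant on every fan $V$ with $\pi(V)=L$.
\end{lemma}

\begin{proof}
Write $b_i=h_{j_i}$ and $\theta=\theta(b_1,\dots,b_r)$.

(i) The element $b_i$ is an entry of $\theta$. It is also an entry of $b_1b_2\theta$, because $b_i=b_1b_2b_I$, where $I$ is the symmetric difference of $\{1,2\}$ and $\{i\}$, and $I\neq\emptyset$. Since $1$ is an entry of $\rho_L$, the assertion follows.

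(ii) The map $(b_1,\dots,b_r):V\to\{\pm1\}^r$ is surjective, so $b_I$ is nonconstant on $V$ for every $I\ne\emptyset$. Hence the $2^r$ entries of $\theta|_V$ are distinct even up to sign. As $\phi_L|_V=2^{m-r}\times\theta|_V$, no two entries of $\phi_L|_V$ are opposite. The same holds for $\psi_L|_V$.

Fix $\sigma_0\in V$. The elements $g\in G|_V$ with $g(\sigma_0)=1$ are linearly independent as real functions on $V$, since they correspond to distinct characters of the group $\sigma_0V$. So the signature of a form on $V$ has a unique expression $\sum n_gg$. Here $\sum|n_g|$ is at most the dimension, with equality exactly when no two entries are opposite. It follows that a form on $V$ without opposite entries has the same entries, up to order, as every form isometric to it.

Consequently $a|_V$ is an entry of $\theta|_V$ and an entry of $(b_1b_2\theta)|_V$. The only constant entry of the first form is $-1$, and the only constant entry of the second is $1$. Thus $a|_V$ is not constant.
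\end{proof}

\section{Finite spaces of orderings}\label{finite}

In this section $X$ is finite. By the structure theorem \cite[Theorem 4.2.2]{M96}, one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is a single point.
\item[(b)] $(X,G)$ is a direct sum: $X$ is the disjoint union of two subspaces $X_1,X_2$, and $G=G|_{X_1}\times G|_{X_2}$.
\item[(c)] $(X,G)$ is a group extension by a group of order two: there is a character $\delta\ne1$ of $G$ with $\delta X=X$, and for $G'=\ker\delta$ and $X'=X|_{G'}$ the pair $(X',G')$ is a space of orderings with $|X'|=|X|/2$.
\end{enumerate}
In case (b), isometries on $X_1$ and $X_2$ can be combined entry by entry. So a form which is isotropic on both summands is isotropic, and $D(\phi)=D(\phi|_{X_1})\times D(\phi|_{X_2})$. In case (c), an isometry over $(X',G')$ is also one over $(X,G)$. Moreover, the preimage in $X$ of a fan of $X'$ is a fan, and $V\cup\delta V$ is a fan for every fan $V\subseteq X$.

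The first lemma is closely related to Br\"ocker's criterion for the number of inequalities defining a basic set \cite[Chapter IV]{ABR}. We give a direct proof.

\begin{lemma}\label{isotropic}
Let $X$ be finite, $r\ge2$ and $b_1,\dots,b_r\in G$. Suppose that $(b_1,\dots,b_r)$ maps no fan of $X$ onto $\{\pm1\}^r$. Then $\theta(b_1,\dots,b_r)$ is isotropic.
\end{lemma}

\begin{proof}
We use induction on $|X|$, for all $r$ at once. In case (a), one of the entries $b_1,b_2,b_1b_2$ equals $1$, and $-1$ is also an entry. In case (b) we apply the induction hypothesis to both summands.

Consider case (c). If all $b_i$ lie in $G'$, the hypothesis of the lemma holds on $X'$, and we are done by induction. Suppose some $b_i$ is not in $G'$. Permuting the $b_i$, or replacing $b_i$ by $b_ib_j$ with $j\ne i$, preserves the hypothesis and only permutes the entries of $\theta(b_1,\dots,b_r)$. We may therefore assume that $b_1,\dots,b_{r-1}\in G'$ and $\delta(b_r)=-1$. Then $(b_1,\dots,b_{r-1})$ maps no fan of $X'$ onto $\{\pm1\}^{r-1}$, since the preimage of such a fan would be mapped onto $\{\pm1\}^r$ by $(b_1,\dots,b_r)$.

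If $r\ge3$, the subform $\theta(b_1,\dots,b_{r-1})$ is isotropic by induction. If $r=2$, then $b_1$ is constant, since any two points of $X'$ form a fan. So the form $(-1,b_1,b_2,b_1b_2)$ contains $(-1,1)$ or $(b_2,-b_2)$.
\end{proof}

\begin{lemma}\label{vacuous}
Let $X$ be finite, and let $L$ be an $r$-flat, $r\ge2$, which is not the image of a fan of $X$. Then $D(\phi_L)=D(\psi_L)=G$.
\end{lemma}

\begin{proof}
It suffices to show that $\phi_L$ is isotropic. Put $Y=\pi^{-1}(L)$. If $Y$ is empty, $\phi_L$ has signature $0$ and is isometric to a sum of copies of $(1,-1)$.

Otherwise $Y$ is a subspace. Since $L$ projects bijectively to the coordinates in $J(L)$, the tuple $(h_{j_1},\dots,h_{j_r})$ maps no fan of $Y$ onto $\{\pm1\}^r$. By Lemma \ref{isotropic} there is a form $\eta$ with entries in $G$ such that $\theta(h_{j_1},\dots,h_{j_r})$ and $(1,-1)\oplus\eta$ are isometric on $Y$. The signature of $\rho_L$ vanishes outside $Y$, so $\phi_L\cong((1,-1)\oplus\eta)\otimes\rho_L$ on all of $X$.
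\end{proof}

\begin{theorem}\label{local}
Let $X$ be finite, $2\le r\le m$ and $\rk_X(h)\le r$. Then there is $a\in G$ such that $a\in D(\phi_L)\cap D(\psi_L)$ for every $r$-flat $L\subseteq E$.
\end{theorem}

\begin{proof}
We use induction on $|X|$. In case (a) no $r$-flat is the image of a fan, so any $a$ will do by Lemma \ref{vacuous}. In case (b) we combine solutions on the two summands.

In case (c) put $w=(\delta(h_1),\dots,\delta(h_m))\in E$. If $w=1$, then all $h_i$ lie in $G'$ and $\rk_{X'}(h)\le r$. By induction there is a solution over $(X',G')$, and it is a solution over $(X,G)$ too.

Suppose $w\ne1$. We claim that $a=h_{\ell(w)}$ is a solution. By Lemma \ref{vacuous} we need only consider $r$-flats of the form $L=\pi(V)$, with $V$ a fan. The fan $V\cup\delta V$ has image $L\cup wL$, and this image has at most $2^r$ elements because $\rk_X(h)\le r$. Hence $wL=L$. This means that $w$ lies in the subgroup of which $L$ is a coset, so $\ell(w)\in J(L)$. Now Lemma \ref{detect}(i) applies.
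\end{proof}

\section{General spaces of orderings}\label{general}

We return to an arbitrary space of orderings $(X,G)$.

\begin{theorem}\label{split}
Suppose $\rk_X(h)=r\ge2$. Then there is $a\in G$ such that $H(a)$ and $H(-a)$ are nonempty and $h$ has rank at most $r-1$ on each of them.
\end{theorem}

\begin{proof}
Consider the finitely many forms \eqref{forms}, with $L$ running through the $r$-flats of $E$. On every finite subspace $Y$ we have $\rk_Y(h)\le r$, so these forms have a common value on $Y$ by Theorem \ref{local}. By the extended isotropy theorem (Theorem \ref{eit}) they have a common value $a$ on $X$.

By Lemma \ref{detect}(ii), $a$ is nonconstant on every fan whose image is an $r$-flat. Such fans exist, so $H(a)$ and $H(-a)$ are nonempty. Neither of these two subspaces contains such a fan.
\end{proof}

\begin{theorem}\label{main}
A constructible set defined over $h$ has separating depth at most $\rk_X(h)$. The supremum of the separating depths of all constructible subsets of $X$ is equal to $\stab(X,G)$.
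\end{theorem}

\begin{proof}
We prove the first assertion for all spaces at once, by induction on $r=\rk_X(h)$. For $r\le1$ it is Lemma \ref{rankone}. For $r\ge2$ choose $a$ as in Theorem \ref{split}. If $C$ is defined over $h$, then $C\cap H(\pm a)$ is defined over the restriction of $h$ to $H(\pm a)$. By induction it has depth at most $r-1$ there. So $C$ has depth at most $r$.

Since $\rk_X(h)\le\stab(X,G)$, no depth exceeds the stability index. Conversely, let $V$ be a fan with $2^k$ elements, and choose a constructible set $C$ which meets $V$ in a single point $\sigma$. Suppose $C$ has depth $e$. Following the tests applied to $\sigma$, we find $a_1,\dots,a_e\in G$ with $\sigma\in H(a_1,\dots,a_e)\subseteq C$. Each $a_i$ is constant on a given fan or cuts it into two fans of equal size. So $H(a_1,\dots,a_e)$ contains at least $2^{k-e}$ points of $V$, and $e\ge k$.
\end{proof}

\begin{cor}\label{tree}
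Let $s\ge1$ be an integer with $\stab(X,G)\le s$, and let $C\subseteq X$ be constructible. There are elements $a_u\in G$, indexed by the words $u$ of length less than $s$ in the letters $\pm1$, such that
\begin{equation}\label{normal}
C=\bigcup_{\epsilon\in\{\pm1\}^s,\ \epsilon_s=1}H(\epsilon_1a_\emptyset,\ \epsilon_2a_{\epsilon_1},\ \dots,\ \epsilon_sa_{\epsilon_1\dots\epsilon_{s-1}}).
\end{equation}
In particular, $C$ is a disjoint union of at most $2^{s-1}$ basic sets, and $C$ has a separating family with at most $2^s-1$ elements.
\end{cor}

\begin{proof}
By Theorem \ref{main} it suffices to obtain \eqref{normal} for every set of depth at most $s$. For $s=1$ such a set is $\emptyset$, $X$ or $H(\pm a)$, so it has the form $H(a_\emptyset)$. For $s>1$ let $a_\emptyset$ be the first test. Apply the induction hypothesis on $H(a_\emptyset)$ and on $H(-a_\emptyset)$, and lift the resulting elements to $G$. If one of these two sets is empty, the corresponding elements may be chosen arbitrarily.
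\end{proof}

\section{Semialgebraic sets}\label{geometry}

Let $R$ be a real closed field and $M\subseteq R^n$ an algebraic set of dimension $d$. A subset of $M$ is \emph{basic open} if it is defined in $M$ by finitely many polynomial inequalities $f>0$, and \emph{basic closed} if it is defined by finitely many inequalities $f\ge0$. A \emph{sign tree} is a finite decision tree in which each inner node carries a polynomial $f$ and branches according to whether $f(x)$ is negative, zero or positive. Its leaves are labelled ``yes'' or ``no''. Its depth is the largest number of tests along a branch.

Suppose $d\ge1$, and let $M_1,\dots,M_k$ be the irreducible components of $M$ of dimension $d$. In this section $(X,G)$ is the direct sum of the spaces of orderings of the function fields $R(M_i)$. Call a polynomial \emph{regular} if it vanishes identically on no $M_i$. We use three standard facts.

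\begin{enumerate}
\item[(S1)] Each $R(M_i)$ has stability index $d$ (\cite{Br74}, \cite[Chapter VI]{ABR}). A fan with more than two elements lies in a single summand, so $\stab(X,G)=d$.
\item[(S2)] There is a homomorphism of Boolean algebras $S\mapsto\widetilde S$ from the semialgebraic subsets of $M$ to the constructible subsets of $X$ which sends $\{f>0\}$ to $H(f)$ for regular $f$. One has $\widetilde S=\emptyset$ if and only if $\dim S<d$ \cite[Sections 7.2, 7.5 and 7.6]{BCR}.
\item[(S3)] Let $u,v$ be continuous semialgebraic functions on a closed semialgebraic set $T\subseteq R^n$, with $u=0$ wherever $v=0$. Then for every sufficiently large $N$ there is a polynomial $P$, strictly positive on $R^n$, with $|u|^N\le P|v|$ on $T$. This is the \L ojasiewicz inequality \cite[Section 2.6]{BCR}.
\end{enumerate}

\begin{lemma}\label{generic}
Let $d\ge1$ and let $S\subseteq M$ be semialgebraic. There are an algebraic set $Z\subseteq M$ with $\dim Z<d$ and polynomials $f_u$, indexed by the words of length less than $d$, such that every $f_u$ has zero set $Z$ in $M$ and
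\begin{equation}\label{cells}
S\setminus Z=\bigcup_{\epsilon\in\{\pm1\}^d,\ \epsilon_d=1}\{x\in M:\epsilon_1f_\emptyset(x)>0,\ \dots,\ \epsilon_df_{\epsilon_1\dots\epsilon_{d-1}}(x)>0\}.
\end{equation}
\end{lemma}

\begin{proof}
Every element of $G$ is represented by a regular polynomial. Indeed, after multiplication by a square its $i$-th component is represented by a polynomial $q_i$. Choose polynomials $e_i$ which vanish on $M_j$ for $j\ne i$ but not on all of $M_i$, and take $\sum e_i^2q_i$.

Apply Corollary \ref{tree} to $\widetilde S$ with $s=d$, and represent the $a_u$ by regular polynomials $f_u$. By (S2), the symmetric difference of $S$ and the right side of \eqref{cells} has dimension less than $d$. Let $Z$ be the union of its Zariski closure and the zero sets of the $f_u$ in $M$. Then $\dim Z<d$. Choose a polynomial $g$ with zero set $Z$, and replace each $f_u$ by $g^2f_u$.
\end{proof}

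The step from such a generic description to an exact one follows Br\"ocker's pasting method; compare \cite{Br91,ABR}.

\begin{theorem}\label{semialg}
Let $M$ have dimension $d\ge1$, and let $S\subseteq M$ be semialgebraic.
\begin{enumerate}
\item For points of $M$, membership in $S$ is decided by a sign tree of depth at most $d+1$ with at most $2^{d+1}-d-1$ inner nodes.
\item If $S$ is open in $M$, it is a union of at most $2^d-1$ basic open sets.
\item If $S$ is closed, it is a union of at most $2^{d(d-1)/2}$ basic closed sets.
\end{enumerate}
\end{theorem}

\begin{proof}
On a finite algebraic set every function with values $\pm1$ is polynomial. So every subset of it is basic open, is basic closed, and is decided by one test. In particular, (1) and (3) hold for $d=0$ as well. We proceed by induction on $d$, noting that the three bounds are nondecreasing in $d$. Take $Z$ and the $f_u$ from Lemma \ref{generic}, and put $g=f_\emptyset$.

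(1) Test $g$ first. If $g(x)\ne0$, then $x\notin Z$, and by \eqref{cells} another $d-1$ tests decide whether $x\in S$. If $g(x)=0$, continue with a tree of depth at most $d$ for $S\cap Z$ in $Z$. The number of inner nodes is at most $(2^d-1)+(2^d-d)$.

(2) Suppose first that $d=1$. Then $Z$ is finite and $S\setminus Z=\{x\in M:g(x)>0\}$. Choose a polynomial $q$ equal to $1$ on $Z\cap S$ and to $0$ on $Z\setminus S$. On the closed set $M\setminus S$ we have $g\le0$, and $q=0$ wherever $g=0$. By (S3), $q^{2N}\le-Pg$ on $M\setminus S$ for suitable $N$ and $P$. Then $S$ is defined in $M$ by the single inequality $Pg+q^{2N}>0$.

Now let $d\ge2$. By induction, $S\cap Z$ is a union of at most $2^{d-1}-1$ sets of the form
$$B=\{x\in Z:g_1(x)>0,\dots,g_l(x)>0\}.$$
Fix one of them and put $\gamma=g_1\cdots g_l$. On the closed set $T=\{x\in M\setminus S:g_1(x)\ge0,\dots,g_l(x)\ge0\}$ we have $\gamma=0$ wherever $g=0$, because $B\subseteq S$. By (S3), $\gamma^{2N}\le Pg^2$ on $T$ for suitable $N$ and $P$. The basic open subset of $M$ defined by
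$$g_1>0,\quad\dots,\quad g_l>0,\quad\gamma^{2N}-Pg^2>0$$
therefore lies in $S$, and it contains $B$. These sets and the $2^{d-1}$ sets in \eqref{cells} have union $S$.

(3) Replace the strict inequalities in \eqref{cells} by weak ones. Since every $f_u$ has zero set $Z$, this exhibits $S\cup Z$ as a union of $2^{d-1}$ basic closed sets. By induction,
$$S\cap Z=\bigcup_{j=1}^{t}\{x\in Z:g_{j1}(x)\ge0,\dots,g_{jl}(x)\ge0\},\qquad 1\le t\le2^{(d-1)(d-2)/2}.$$
The continuous semialgebraic function $\mu=\max\{0,\min_j\max_i(-g_{ji})\}$ vanishes on $S\cap Z$. By (S3), $\mu^N\le Pg^2$ on $S$ for some odd $N$ and some $P$. Let $T_j$ be the basic closed subset of $M$ defined by $g_{ji}^N+Pg^2\ge0$ for $i=1,\dots,l$.

For $x\in S$ there is $j$ with $-g_{ji}(x)\le\mu(x)$ for all $i$, and then $x\in T_j$. On the other hand $T_j\cap Z\subseteq S$, since $g=0$ on $Z$ and $N$ is odd. Hence $S=(S\cup Z)\cap(T_1\cup\dots\cup T_t)$. This is a union of $2^{d-1}t\le2^{d(d-1)/2}$ basic closed sets.
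\end{proof}

\begin{rem}
The depth of sign trees, with no restriction on the degrees, has been studied under the name of topological complexity. Grigoriev \cite{Gr} showed that the sign vector of a finite family of polynomials can be found with $O(\log N)$ tests, where $N$ is the number of sign vectors that occur. Theorem \ref{semialg}(1) shows that, for membership in any fixed union of the sign cells, $d+1$ tests suffice however large $N$ is. Our proof gives no estimate for the degrees of the tests.
\end{rem}

\section{An example in affine space}\label{lower}

Let $d\ge2$ and $n=d-1$, and use coordinates $x_1,\dots,x_n,y$ on $M=R^d$. List all the subsets of $\{\pm1\}^n$ as $A_1,\dots,A_K$, where $K=2^{2^n}$. Consider the open semialgebraic set
$$S=\bigcup_{j=1}^K\ \bigcup_{\epsilon\in A_j}\{(x,y):|y-j|<\tfrac12,\ \epsilon_1x_1>0,\dots,\epsilon_nx_n>0\}.$$
Here $(X,G)$ is the space of orderings of $R(x_1,\dots,x_n,y)$.

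\begin{theorem}\label{example}
The constructible set $\widetilde S\subseteq X$ has the following properties.
\begin{enumerate}
\item It is not a union of $2^{d-2}$ or fewer basic sets.
\item Each of its separating families has at least $2^{d-1}$ elements.
\item Its separating depth is $d$.
\end{enumerate}
\end{theorem}

Exponential lower bounds for separating families are not new; see \cite{M93}. We include (2) for comparison with Corollary \ref{tree}.

\begin{proof}
Write a nonzero polynomial $f$ as $\sum_\alpha c_\alpha(y)x^\alpha$, and let $\alpha(f)$ be the lexicographically least $\alpha$ with $c_\alpha\ne0$. Let $\tau_j(f)\in\{\pm1\}$ be the sign of $c_{\alpha(f)}$ immediately to the right of $y=j$. For $\epsilon\in\{\pm1\}^n$ the rule
$$\sigma_{j,\epsilon}(f)=\epsilon^{\alpha(f)}\tau_j(f)$$
defines an ordering $\sigma_{j,\epsilon}\in X$. Evaluating the polynomials which define $S$, we see that $\sigma_{j,\epsilon}\in\widetilde S$ if and only if $\epsilon\in A_j$.

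(1) To a basic set $B=H(f_1,\dots,f_l)$ we attach the subgroup
$$W=\{\epsilon\in\{\pm1\}^n:\epsilon^{\alpha(f_1)}=\dots=\epsilon^{\alpha(f_l)}=1\}.$$
For every $j$ the set $\{\epsilon:\sigma_{j,\epsilon}\in B\}$ is empty or a coset of $W$. The point is that $W$ does not depend on $j$.

Suppose $\widetilde S=B_1\cup\dots\cup B_t$, with attached subgroups $W_1,\dots,W_t$. Let $\chi$ be a character of $\{\pm1\}^n$. Its kernel is one of the $A_j$, so it is a union of cosets of the $W_i$, at most one for each $i$. A coset of $W_i$ can lie in $\ker\chi$ only if $W_i$ does. Hence
$$|\ker\chi|\le\sum_{i:\,W_i\subseteq\ker\chi}|W_i|.$$
Exactly $2^n/|W_i|$ characters are trivial on $W_i$. Summing over all $\chi$ gives $2^n+(2^n-1)2^{n-1}\le2^nt$. Thus $t>2^{n-1}=2^{d-2}$.

(2) If $f_1,\dots,f_p$ is a separating family, the vector $(\tau_j(f_1),\dots,\tau_j(f_p))$ determines the set $A_j$. So $2^p\ge K$, that is, $p\ge2^{d-1}$.

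(3) Choose $j$ and $j'$ such that $A_j$ has one element and $A_{j'}$ is empty. The $2^d$ orderings $\sigma_{j,\epsilon}$ and $\sigma_{j',\epsilon}$ form a fan which meets $\widetilde S$ in one point. As in the proof of Theorem \ref{main}, the depth is at least $d$. By the same theorem it is at most $d$.
\end{proof}

\begin{cor}
For every real closed field $R$ and every $d\ge2$,
$$2^{d-2}+1\le t(R^d)\le2^d-1.$$
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{semialg}(2). By (S2), a decomposition of $S$ into basic open sets gives a decomposition of $\widetilde S$ into at most as many basic sets. So the lower bound follows from Theorem \ref{example}(1).
\end{proof}

\begin{rem}
By Theorem \ref{example}, both numerical bounds in Corollary \ref{tree} are within a factor of two of the best possible. A sign tree for $S$ yields tests for $\widetilde S$ once the zero polynomials and the zero branches are discarded, so the depth in Theorem \ref{semialg}(1) exceeds the optimum by at most one. We do not know the exact value of $t(R^d)$. For closed sets a wider gap remains: the closure of $S$ requires more than $2^{d-2}$ basic closed sets, while our upper bound is $2^{d(d-1)/2}$.
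\end{rem}

\section{Appendix: The extended isotropy theorem}

The following result is due to Marshall \cite{M84}. Since it carries the whole passage from finite to general spaces, we include a proof, modelled on his proof of the isotropy theorem.

\begin{theorem}\label{eit}
Let $\phi_1,\dots,\phi_q$ be forms of positive dimension over a space of orderings $(X,G)$. If $\bigcap_iD(\phi_i|_Y)\ne\emptyset$ for every finite subspace $Y$, then $\bigcap_iD(\phi_i)\ne\emptyset$.
\end{theorem}

We use two facts from \cite[Section 2.2]{M96}. First, if $\phi$ is anisotropic and $k\ge1$, then $k\times\phi$ is anisotropic and $D(k\times\phi)=D(\phi)$. Second, if $\alpha,\beta$ have positive dimension and $\alpha\oplus(-\beta)$ is isotropic, then $D(\alpha)\cap D(\beta)\ne\emptyset$.

Call $\gamma$ a subform of $\alpha$ if $\alpha\cong\gamma\oplus\gamma'$ for some $\gamma'$. Let $\|\alpha-\beta\|$ be the dimension of the anisotropic part of $\alpha\oplus(-\beta)$, which is the least dimension of a form with the same signature. Splitting off common values one at a time, we obtain:
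\begin{enumerate}
\item[$(*)$] Anisotropic forms $\alpha,\beta$ have a common subform of dimension $\frac12(\dim\alpha+\dim\beta-\|\alpha-\beta\|)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{eit}]
Suppose the forms have no common value. An isometry which holds on a subspace holds on a clopen neighbourhood of it. By compactness and Zorn's lemma there is therefore a minimal subspace on which the forms have no common value. We replace $X$ by this subspace. Recall that the chain length of $X$ is the supremum of the lengths $N$ of the chains $H(c_0)\subsetneq\dots\subsetneq H(c_N)$.

Case 1: the chain length is finite. Then $X$ is obtained from one-point spaces by finitely many direct sums and group extensions, possibly by infinite groups \cite[Theorem 4.2.2]{M96}. We claim that for every finite $A\subseteq G$ there are a finite subspace $Y$ and a map $p:X\to Y$ such that $c\circ p\in G$ for all $c\in G$, and $a\circ p=a$ for all $a\in A$.

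This is clear for a point, and it passes to direct sums. For a group extension of $(X',G')$, write $G=G'\times T_0\times T_1$ and $A\subseteq A'T_0$, with $T_0$ and $A'\subseteq G'$ finite. Take $Y'$ and $p'$ for $A'$. Let $Y$ consist of the points of $X$ which lie over $Y'$ and are trivial on $T_1$. Let $p(\sigma)$ agree with $p'(\sigma|_{G'})$ on $G'$, with $\sigma$ on $T_0$, and with $1$ on $T_1$. This proves the claim.

Now let $A$ be the set of all entries of the $\phi_i$. Composing with $p$ turns a common value on $Y$ into a common value on $X$, a contradiction.

Case 2: the chain length is infinite. Isotropic forms represent everything, so we may discard them and assume that all $\phi_i$ are anisotropic. Let $n_i=\dim\phi_i$. Choose a chain as above with $N>2\sum n_i$, $c_0=-1$ and $c_N=1$, and put $b_j=c_{j-1}c_j$ for $j=1,\dots,N$. The sets $H(-b_j)$ are nonempty and partition $X$. Hence $\bigoplus_j(1,b_j)$ has constant signature $2N-2$.

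Each $H(b_j)$ is a proper subspace. By minimality there are $a_j\in G$ and forms $\phi_{ij}$ of dimension $n_i-1$ such that $\phi_i\cong(a_j)\oplus\phi_{ij}$ on $H(b_j)$ for all $i$. Therefore
$$\phi_i\otimes(1,b_j)\cong a_j(1,b_j)\oplus\bigl(\phi_{ij}\otimes(1,b_j)\bigr)$$
on $X$. Let $\psi$ be the anisotropic part of $\bigoplus_ja_j(1,b_j)$, and let $e=\dim\psi\le2N$. Summing over $j$ gives $\|(2N-2)\times\phi_i-\psi\|\le2N(n_i-1)$. By $(*)$, the forms $\psi$ and $(2N-2)\times\phi_i$ have a common subform $\psi_i$ with
$$\dim\psi_i\ge N-n_i+e/2\ge e-n_i.$$
In particular $e\ge N-n_1>\sum n_i$.

If $\alpha,\beta$ are subforms of $\psi$ of codimensions $k,l$, then $\|\alpha-\beta\|\le k+l$. By $(*)$ they have a common subform of codimension at most $k+l$ in $\psi$. It follows that $\psi_1,\dots,\psi_q$ have a common subform of dimension at least $e-\sum n_i>0$. Any entry of it lies in $D((2N-2)\times\phi_i)=D(\phi_i)$ for all $i$, a contradiction.
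\end{proof}

\end{document}
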